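\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Minimal singular metrics via Stokes' formula]
{On the minimality of the canonical singular metric attached to a curve
of finite type, via Stokes' formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth compact curve in a complex surface $X$, with
self-intersection zero and of finite Ueda type. Koike showed that the
singular metric on $\mathcal{O}_X(C)$ given by the canonical section has
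minimal singularities. We give a short direct proof, which does not use
Ueda's theorem on the growth of plurisubharmonic functions. It consists of
testing a positive current against two explicit forms and applying the
sub-mean value inequality.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the line bundle defined by a curve of
self-intersection zero, and how singular a semi-positively curved metric on
it has to be. The canonical section always provides one such metric, with a
pole along the curve. The following theorem of Koike says that this pole
cannot be weakened if the curve is of finite type in the sense of Ueda
(see Definitions \ref{def:min} and \ref{def:type}).

\begin{theorem}[{\cite[Theorem 1.1]{K1}}]\label{main}
Let $C$ be a smooth compact connected curve in a smooth complex surface $X$,
and let $f_C$ be a section of $\mathcal{O}_X(C)$ with divisor $C$.
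If $(C^2)=0$ and $(C,X)$ is of finite type, then $|f_C|^{-2}$ is a minimal
singular metric of $\mathcal{O}_X(C)$. In particular, $\mathcal{O}_X(C)$ is
nef but carries no smooth Hermitian metric with semi-positive curvature.
\end{theorem}

The surface need not be compact or K\"ahler. The theorem generalizes the
example of Demailly, Peternell and Schneider \cite[1.7]{DPS94}, and it is
used in \cite{K1} to produce strictly nef line bundles which are not
semi-positive.

The proof in \cite{K1} is a reduction to a theorem of Ueda
\cite[Theorem 2]{U}: if the type is $n$, a plurisubharmonic (psh) function
on the complement of $C$ which is $o({\rm dist}(\cdot,C)^{-a})$ for some
$a<n$ is constant near $C$. The difficulty lies in that theorem. Ueda proves
it by constructing a barrier. The functions $z_j^{-n}$, where the $z_j$ are
local equations of $C$, are corrected order by order until the complex
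Hessian of the resulting function can be computed. This function is modified
where the leading term degenerates, and the maximum principle is applied.
See \cite{K2} for the same method on nodal curves.

Other approaches give parts of Theorem \ref{main}. For smooth metrics, Koike
\cite[Theorems 1.4 and 1.6]{K3} treats the types $1$ and $2$ by Taylor
expansion, and Wu \cite{W} recasts such obstructions in terms of the
curvature form. Chen and Xiao \cite[\S 2.2]{CX} exclude $C^1$ metrics on
Grauert's example by a first order argument. The absence of smooth
semi-positive metrics also follows from \cite[Corollary 1.5]{K4} when $X$ is
compact K\"ahler. We know of no earlier proof for singular metrics and
arbitrary type that avoids Ueda's construction.

Our proof uses no barrier, no induction on the order and no computation of a
Hessian along $C$. We glue the $z_j^{-n}$ by a partition of unity into a
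smooth section $w$ of a flat bundle. The forms
$\chi(|w|)\,dw\wedge d\ol w$ are closed, so they pair to zero with the
curvature current. This single identity replaces the order-by-order
corrections: it shows that the current has finite mass for a metric in which
$dw$ is bounded. A second test form, built from the Ueda class, bounds the
mean values of a potential of the current on the shells around $C$. The
sub-mean value inequality then gives the theorem.

Two ideas are borrowed. Correcting $z_j^{-n}$ by means of a harmonic
representative of the obstruction (Lemma \ref{lem:w}) is the first step of
Ueda's construction. The principle that the tangential part of a
semi-positive curvature controls its mixed part, which carries the Ueda
class, is used pointwise in \cite{K3,W}; here it is used in integrated form.
We do not reprove Ueda's theorem itself, which allows faster growth and
gives constancy, neither of which is needed for Theorem \ref{main}.

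Section 2 contains the definitions and the standard facts on currents that
we use. Section 3 recalls the Ueda classes and proves Theorem \ref{main}.

\section{Singular Hermitian metrics and positive currents}

In a local holomorphic frame $e$, a singular Hermitian metric $h$ is given
by $|e|_h^2=e^{-\varphi}$. It has semi-positive curvature when the local
weights $\varphi$ are psh. The weights of $|f_C|^{-2}$ are $\log|z|^2$,
where $z$ is the function representing $f_C$ in the frame, so they are psh.

\begin{definition}[{\cite[1.4]{DPS01}}]\label{def:min}
A metric with psh weights $\varphi_{\min}$ is a {\it minimal singular
metric} if the weights $\varphi$ of any other metric with psh weights on the
same bundle satisfy $\varphi\le\varphi_{\min}+O(1)$ near every point.
\end{definition}

A positive $(1,1)$-current $T$ on a surface has measure coefficients, and
these are dominated by its trace (see \cite[Chapter III, \S1]{D}). Thus, for
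any Hermitian form $\gamma$ and any test $2$-form $\beta$,
\begin{equation}\label{eq:trace}
\Big|\int T\wedge\beta\Big|\le c\int|\beta|_\gamma\,T\wedge\gamma ,
\end{equation}
where $c$ is an absolute constant. We also need the usual gradient bound for
a convex function of a psh function.

\begin{lemma}\label{lem:grad}
Let $v$ be psh on a ball, with $e^v\le M$. Then $\Psi=\log(1+e^v)$ is psh,
$d\Psi\in L^2_{\rm loc}$, and
$i\partial\Psi\wedge\dbar\Psi\le M\,i\partial\dbar\Psi$.
\end{lemma}

\begin{proof}
For smooth $v$ this follows from
\[
i\partial\dbar\Psi=\frac{e^v}{1+e^v}\,i\partial\dbar v
+e^{-v}\,i\partial\Psi\wedge\dbar\Psi .
\]
In general, apply the smooth case to the convolutions
$v_\varepsilon\downarrow v$. The currents $i\partial\dbar\Psi_\varepsilon$
converge weakly to $i\partial\dbar\Psi$. Hence $d\Psi_\varepsilon$ is
bounded in $L^2_{\rm loc}$ and converges weakly to $d\Psi$, and the
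inequality persists by weak lower semicontinuity of $L^2$ norms.
\end{proof}

\section{Ueda classes and Proof of Theorem \ref{main}}

We first recall the definition of finite type from \cite[\S2]{U}. The normal
bundle $N$ of $C$ has degree zero, so it is unitary flat. Let
$t_{jk}\in U(1)$ be its transition constants for a finite covering $\{U_j\}$
of $C$. Let $p\colon V\to C$ be a smooth retraction of a thin tubular
neighborhood, and put $V_j=p^{-1}(U_j)$. The same constants define a flat
bundle on $V$, again denoted by $N$: a section of $N^m$ is a family $(s_j)$
with $s_k=t_{jk}^ms_j$. The operators $d,\partial,\dbar$ act on
$N^m$-valued forms, and conjugation exchanges $N^m$ and $N^{-m}$.

Holomorphic defining functions $z_j$ of $U_j$ in $V_j$ form a {\it system of
type $n$} if
\[
t_{jk}z_j=z_k+f_{jk}\,z_k^{n+1}+O(z_k^{n+2}),
\qquad f_{jk}\in\mathcal{O}(U_j\cap U_k).
\]
Raising this to the power $-n$, we obtain
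\begin{equation}\label{eq:cocycle}
z_k^{-n}-t_{jk}^{-n}z_j^{-n}=nf_{jk}+O(z_k).
\end{equation}
So $\{f_{jk}\}$ is a cocycle. Its class $u_n(C,X)\in H^1(C,N^{-n})$ is the
{\it $n$-th Ueda class}.

\begin{definition}\label{def:type}
The pair $(C,X)$ is {\it of finite type} if, for some $n\ge1$ and some such
covering, there is a system of type $n$ with $u_n(C,X)\neq0$.
\end{definition}

We fix such a system from now on.

\begin{lemma}\label{lem:w}
There are a smooth section $w$ of $N^{-n}$ on $V\setminus C$ and a
holomorphic $N^n$-valued $1$-form $\omega_0\not\equiv0$ on $C$ with the
following properties. Each $g_j=w_j-z_j^{-n}$ extends smoothly to $V_j$, so
that $\dbar w$ is smooth on $V$, and the pull-back of $\dbar w$ to $C$ is
$\ol{\omega_0}$.
\end{lemma}

\begin{proof}
Regard the $z_j^{-n}$ as local sections of $N^{-n}$, and glue them by a
partition of unity to a section $w$. Their differences are holomorphic
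across $C$ by \eqref{eq:cocycle}, so the $g_j$ are smooth. Moreover, the
forms $\dbar g_j|_C$ glue to a Dolbeault representative of
$\pm n\,u_n(C,X)$. By Hodge theory for the unitary flat bundle $N^{-n}$,
this representative equals $\ol{\omega_0}+\dbar g$, with $\omega_0$
holomorphic and $g$ a smooth section on $C$. Here $\omega_0\not\equiv0$
because $u_n(C,X)\neq0$. Replace $w$ by $w-p^*g$.
\end{proof}

Choose a smooth Hermitian form $\gamma_0$ on $V$, and put
\[
\omega=p^*\omega_0,\qquad \rho=\log|w|^2,\qquad r=|w|^{-1/n},\qquad
\gamma=\gamma_0+i\,\partial w\wedge\ol{\partial w}.
\]
The form $\omega$ is closed. In holomorphic coordinates $(z,x)$ with $z=z_j$
we have $r/|z|\to1$ as $z\to0$. We work on the punctured neighborhood
$W=\{\rho>\rho_0\}$ of $C$, with $\rho_0$ so large that $W$ is relatively
compact in $V$ (shrunk if necessary). A {\it cut-off} is a function
$\chi=\chi(\rho)$ with $\chi\in C_c^\infty((\rho_0,\infty))$ and
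$0\le\chi\le1$. It has compact support in $W$.

From now on all norms and all symbols $O(\cdot)$ refer to the metric
$\gamma$ on $W$, and no constant depends on the cut-off. Since
$\partial w=-nz^{-n-1}dz+\partial g_j$, the metric $\gamma$ is comparable to
\[
i\,dx\wedge d\ol x+|z|^{-2n-2}\,i\,dz\wedge d\ol z .
\]
This has three immediate consequences.
\begin{itemize}
\item[(a)] $dw$, and every form which is smooth on $V$, is $O(1)$.
\item[(b)] A smooth form on $V$ whose pull-back to $C$ vanishes is $O(r)$.
Indeed, each of its terms either contains $dz$ or $d\ol z$, which are
$O(r^{n+1})$, or has a coefficient vanishing on $C$.
\item[(c)] $\int_Wr^{2n+1}\gamma^2<\infty$, because $1/|z|$ is locally
integrable.
\end{itemize}
We shall take mean values with respect to the real $4$-form
\[
\nu=|w|^{-2}\,i\,dw\wedge d\ol w\wedge i\,\omega\wedge\ol\omega .
\]
Write $\omega_0=a\,dx$ and $\xi=x\circ p$, so that $\omega=(a\circ p)\,d\xi$.
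By (b), both $d\xi-dx$ and $dg_j\wedge d\xi\wedge d\ol\xi$ are $O(r)$. Hence
\begin{equation}\label{eq:nu}
\nu=(n^2+O(r))\,|a\circ p|^2\,|z|^{-2}\,\lambda,\qquad
\lambda=i\,dz\wedge d\ol z\wedge i\,dx\wedge d\ol x .
\end{equation}
Increasing $\rho_0$, we may assume that $\nu\ge0$ on $W$.

Now let $h$ be any singular metric on $\mathcal{O}_X(C)$ with psh weights.
On $W$, put
\[
\Psi=\log\big(1+|f_C|_h^{-1}\big)\ge0,\qquad T=i\partial\dbar\Psi .
\]
If $\varphi$ is the weight of $h$ in the frame in which $f_C=z$, then
\begin{equation}\label{eq:Psi}
\Psi=\log\big(|z|+e^{\varphi/2}\big)-\log|z| .
\end{equation}
The first term on the right is psh across $C$, and the second is
pluriharmonic off $C$. Thus $\Psi$ is psh on $W$, and $T$ is a positive
current with $\int_WT\wedge\gamma_0<\infty$. Our aim is to show that $\Psi$
is bounded near $C$.

\begin{lemma}\label{lem:mass}
The integrals $\int_WT\wedge\gamma$ and $\int_Wr^{n+1}|d\Psi|\,\gamma^2$ are
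finite.
\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off. The form $\chi\,i\,dw\wedge d\ol w$ is closed,
since it is locally the pull-back of a $2$-form on $\mathbb{C}$ by $w_j$. It
therefore pairs to zero with the exact current $T$. Its $(1,1)$-part is
$\chi\,(i\,\partial w\wedge\ol{\partial w}-i\,\ol{\dbar w}\wedge\dbar w)$,
and so
\[
\int\chi\,T\wedge\gamma
=\int\chi\,T\wedge\big(\gamma_0+i\,\ol{\dbar w}\wedge\dbar w\big).
\]
The form in parentheses is smooth on $V$, so the right-hand side is at most
a constant times $\int_WT\wedge\gamma_0$. Letting $\chi\uparrow1$ gives the
first assertion.

Since $\varphi$ is locally bounded above, $|f_C|_h^{-1}=O(1/r)$. Lemma
\ref{lem:grad}, applied to $v=-\log|f_C|_h$ on small balls in $W$, gives
$r\,i\partial\Psi\wedge\dbar\Psi\le KT$ for a constant $K$. Taking the wedge
product with $\gamma$, we get $\int_Wr|d\Psi|^2\gamma^2<\infty$. The second
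assertion now follows from (c) and the inequality
$2r^{n+1}|d\Psi|\le r|d\Psi|^2+r^{2n+1}$.
\end{proof}

\begin{lemma}\label{lem:mean}
The integrals $\int\Psi\,\chi'(\rho)\,\nu$ are bounded independently of the
cut-off $\chi$.
\end{lemma}

\begin{proof}
We test $T$ against the scalar-valued $2$-form
\[
\beta=\chi\,w\,d\rho\wedge\omega
=\chi\Big(dw+\frac{w}{\ol w}\,d\ol w\Big)\wedge\omega ,
\]
which is $O(1)$ by (a). As $\chi\,d\rho$ and $\omega$ are closed,
\[
d\beta=\chi\,dw\wedge d\rho\wedge\omega
=\frac{\chi}{\ol w}\,dw\wedge d\ol w\wedge\omega .
\]
By (b) and Lemma \ref{lem:w},
\[
\omega^{0,1}=O(r),\qquad dw=\partial w+\ol\omega+O(r),\qquad
d\ol w=\ol{\partial w}+\omega+O(r).
\]
Hence
\[
dw\wedge d\ol w\wedge\omega
=\partial w\wedge\ol{\partial w}\wedge\omega
+\ol{\partial w}\wedge\omega\wedge\ol\omega+O(r).
\]
Up to $O(r)$, the first term on the right has type $(2,1)$, while the second
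has type $(1,2)$ and equals $d\ol w\wedge\omega\wedge\ol\omega$. Since
$|w|^{-1}=r^n$, it follows that
\[
(d\beta)^{1,2}=\chi\,\eta+O(r^{n+1}),\qquad\text{where }\
\eta=\frac{d\ol w}{\ol w}\wedge\omega\wedge\ol\omega .
\]
The form $\eta$ is closed, and $d\rho\wedge\eta=-\nu$. Stokes' formula
therefore gives
\begin{align*}
i\int T\wedge\beta
&=\int\partial\Psi\wedge d\beta=\int d\Psi\wedge(d\beta)^{1,2}\\
&=\int\Psi\,\chi'(\rho)\,\nu+O\Big(\int_Wr^{n+1}|d\Psi|\,\gamma^2\Big).
\end{align*}
The left-hand side and the error term are bounded, by \eqref{eq:trace} and
Lemma \ref{lem:mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a smooth nondecreasing function $\kappa$ which is $0$ on
$(-\infty,-2]$, is $1$ on $[2,\infty)$, and has $\kappa'>0$ on $[-1,1]$. Put
$s_0=\rho_0+3$. For $s\ge s_0$, apply Lemma \ref{lem:mean} to
$\chi=\kappa(\rho-s_0)-\kappa(\rho-s)$. It shows that
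$\int\Psi\,\kappa'(\rho-s)\,\nu$ is bounded in $s$. Since $\Psi\ge0$ and
$\nu\ge0$, we obtain
\begin{equation}\label{eq:shell}
\sup_{s\ge s_0}\int_{\{|\rho-s|\le1\}}\Psi\,\nu<\infty .
\end{equation}

Center the coordinates $(z,x)$ at an arbitrary point of $C$. The zeros of
$\omega_0$ are isolated, so we can fix a small $\varepsilon>0$ such that
none of them lies in $\{\varepsilon\le|x|\le4\varepsilon\}$. For
$|x_0|<\varepsilon$ and small $z_0\ne0$, consider
\[
A=\Big\{|z-z_0|<\frac{|z_0|}{4n},\ \ 2\varepsilon<|x-x_0|<3\varepsilon\Big\}.
\]
As $\rho=-2n\log|z|+o(1)$, the set $A$ lies in the shell
$\{|\rho-s|\le1\}$ with $s=-2n\log|z_0|$. Its volume $\lambda(A)$ is a fixed
multiple of $|z_0|^2$. So \eqref{eq:nu} gives $\lambda/\lambda(A)\le K\nu$
on $A$, with $K$ independent of $(z_0,x_0)$. The set $A$ is a union of tori
centered at $(z_0,x_0)$, whose bidiscs lie in $W$. By the sub-mean value
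inequality,
\[
\Psi(z_0,x_0)\le\frac1{\lambda(A)}\int_A\Psi\,\lambda
\le K\int_{\{|\rho-s|\le1\}}\Psi\,\nu ,
\]
and this is bounded by \eqref{eq:shell}.

By \eqref{eq:Psi}, we conclude that $\varphi\le\log|z|^2+O(1)$ near each
point of $C$. This holds first off $C$, and then on $C$ as well because both
$\varphi$ and $\log|z|^2$ are psh. Near a point outside $C$ the required
inequality is clear, since $\varphi$ is locally bounded above. Hence
$|f_C|^{-2}$ is a minimal singular metric.

In particular, every psh weight equals $-\infty$ on $C$, so none is smooth.
Finally, $\mathcal{O}_X(C)$ is nef, because $(C^2)=0$ and $(C.C')\ge0$ for
every other irreducible compact curve $C'$.
\end{proof}

\begin{remark}
For compact $X$, nefness also holds in the metric sense of \cite{DPS94}, by
the following standard argument. Take a smooth metric $h_0$ on
$\mathcal{O}_X(C)$ which is flat on $C$, with curvature form $\theta$ and
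Chern connection $D$, and put $q=|f_C|^2_{h_0}$. The curvature of
$h_0/(q+\varepsilon)$ is
\[
\frac{\varepsilon}{q+\varepsilon}
\Big(\theta+\frac{i\,Df_C\wedge\ol{Df_C}}{q+\varepsilon}\Big).
\]
Along $C$, the form $\theta$ vanishes on $\ker Df_C=T_C$. Given $\delta>0$
and a Hermitian form $\gamma_0$ on $X$, the curvature is therefore at least
$-\delta\gamma_0$ on a fixed neighborhood of $C$ for all small
$\varepsilon$. Outside that neighborhood it tends to $0$ uniformly.
\end{remark}

\begin{example}
In the example of \cite[1.7]{DPS94}, $C=\mathbb{C}/\Lambda$ is an elliptic
curve and $X\setminus C$ is the quotient of $\mathbb{C}^2$ by
$(x,y)\mapsto(x+\ell,y+\ol\ell)$, $\ell\in\Lambda$. Here $z=1/y$ and $n=1$,
and one can take $w=y-\ol x$ and $\omega=-dx$. The metric $\gamma$ is then
comparable to the Euclidean one, and the error term in Lemma \ref{lem:mean}
vanishes.
\end{example}

\begin{thebibliography}{DPS01}

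\bibitem[CX]{CX} Z. Chen and B. Xiao,
Regularity of plurisubharmonic exhaustions and related problems,
arXiv:2612.09791.

\bibitem[D]{D} J.-P. Demailly,
Complex analytic and differential geometry, online book, 2012.

\bibitem[DPS94]{DPS94} J.-P. Demailly, T. Peternell and M. Schneider,
Compact complex manifolds with numerically effective tangent bundles,
J. Algebraic Geom. 3 (1994), 295--345.

\bibitem[DPS01]{DPS01} J.-P. Demailly, T. Peternell and M. Schneider,
Pseudo-effective line bundles on compact K\"ahler manifolds,
Internat. J. Math. 12 (2001), 689--741.

\bibitem[K1]{K1} T. Koike,
On the minimality of canonically attached singular Hermitian metrics on
certain nef line bundles, arXiv:1405.4698.

\bibitem[K2]{K2} T. Koike,
Ueda theory for compact curves with nodes, arXiv:1507.00109.

\bibitem[K3]{K3} T. Koike,
Linearization of transition functions of a semi-positive line bundle along
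a certain submanifold, arXiv:2002.07830.

\bibitem[K4]{K4} T. Koike,
Holomorphic foliation associated with a semi-positive class of numerical
dimension one, arXiv:2110.04864.

\bibitem[U]{U} T. Ueda,
On the neighborhood of a compact complex curve with topologically trivial
normal bundle, J. Math. Kyoto Univ. 22 (1983), 583--607.

\bibitem[W]{W} X. Wu,
Generalized Ueda obstruction classes and applications to non-semi-positivity
of line bundles, arXiv:2606.22821.

\end{thebibliography}

\end{document}
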